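\documentclass{elsarticle}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}

\title{The Simplices of Invariant Measures of Cellular Automata}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which compact convex sets occur as the set of invariant measures of a cellular automaton.
Up to affine homeomorphism, they are exactly the nonempty effectively closed Choquet simplices.
Each of them is realized by a one-dimensional automaton that is not nilpotent, and all of whose invariant measures are shift-invariant.
The case of a single point is T\"orm\"a's theorem on uniquely ergodic automata.
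We also obtain the same classification for two-dimensional subshifts of finite type, and show that every nontrivial property of the simplex is undecidable.
\end{abstract}

\maketitle

\section{Introduction}

A cellular automaton updates an infinite array of symbols by applying one local rule everywhere at once.
Its possible long-term statistics are described by its invariant probability measures.
These form a Choquet simplex, whose extreme points are the ergodic measures.
For general dynamical systems nothing more can be said: Downarowicz proved that every metrizable Choquet simplex is the set of invariant measures of a minimal subshift \cite{Do91}.
Cellular automata are much more constrained.
They are countably many, they commute with the shift, and they always have periodic points.

Even the smallest case is delicate.
A nilpotent automaton has only one invariant measure, and an automaton in which every cell eventually stays blank is already nilpotent \cite{GuRi08}.
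Nevertheless, T\"orm\"a constructed a non-nilpotent automaton with a unique invariant measure \cite{To15}, and he closed his article with questions about the sets of invariant measures that automata can have.
One of them has a negative answer: by an argument of Richard, a uniquely ergodic automaton must have a quiescent state \cite{Ri17,Th22}.
Several neighboring realization problems have been solved in terms of computability.
These include the entropies of multidimensional subshifts of finite type \cite{HoMe10}, their subdynamics \cite{Ho09,DuRoSh12,AuSa13}, and the sets of limit measures that an automaton can reach from one given initial measure \cite{HeSa18}.
The last result says nothing about the remaining invariant measures of the automaton, and we know of no earlier description of the whole simplex.

In this article we give such a description.
The invariant measures of an automaton are defined by a computable list of linear equations, so they form an effectively closed simplex.
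Our main result, Theorem~\ref{thm:Main}, states that there is no other restriction: \emph{every nonempty effectively closed Choquet simplex is affinely homeomorphic to the set of invariant measures of a one-dimensional cellular automaton}.
For example, the ergodic measures of an automaton can form a circle or a Hilbert cube, and any simplex that occurs for an effective subshift or an automaton of any dimension already occurs for a one-dimensional automaton.

The construction uses self-simulation, which goes back to G\'acs \cite{Ga01}, in the fixed-point form with growing zoom factors due to Durand, Romashchenko and Shen \cite{DuRoSh12}.
See \cite{GuZi12} for a deterministic version and \cite{To21} for a survey.
The usual way of turning such a tiling into an automaton is to signal errors by a spreading state.
That state contributes an isolated ergodic measure, so this method cannot give an exact classification.
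Instead, we borrow two ideas from \cite{To15}: errors produce blank cells, and blank macro-cells consist of blank cells.
We do not use the results of \cite{To15}, and our proof includes a new proof of its main theorem.

The proof has two independent halves.
In the first, we write the given simplex as an inverse limit of finite-dimensional simplices along a computable sequence of stochastic matrices, all of which fix a distinguished vertex.
This vertex will stand for the blank state.
The simplex need not have a computable extreme point, so the vertex is produced by a limit-computable approximation.
In the second half, the vertices become types of macro-cells, and the matrices prescribe how often each type occurs inside a macro-cell of the next level.
The difficulty is to show that the automaton has no other invariant measures, although incompatible simulations can be separated by blank space.
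We show that each simulation needs so much room in its past that two of them almost surely do not coexist.

Sections~\ref{sec:Defs} and~\ref{sec:Prelim} contain definitions and preliminary results.
Section~\ref{sec:Towers} is the first half of the proof, and does not involve automata.
Section~\ref{sec:Simu} describes the automaton, and Section~\ref{sec:Measures} determines its invariant measures.
Section~\ref{sec:Further} lists consequences, and Section~\ref{sec:Conclu} discusses what remains open.

\section{Definitions}
\label{sec:Defs}

A \emph{cellular automaton} is a continuous map $\Psi : \Sigma^{\Z^d} \to \Sigma^{\Z^d}$ that commutes with all shifts, where $\Sigma$ is finite.
It is \emph{nilpotent} if some power of it is constant.
We write $\M_\Psi$ for the set of $\Psi$-invariant Borel probability measures with the weak topology, and $\M_{\Psi,\sigma}$ for those that are also shift-invariant.
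A \emph{Choquet simplex} is a metrizable compact convex set in which every point is the barycenter of a unique probability measure on the extreme points \cite{Ph01}.
The symbol $\cong$ denotes affine homeomorphism.

Let $H = [0,1]^\N$.
A \emph{rational box} restricts finitely many coordinates to intervals with rational endpoints.
A set $K \subset H$ is \emph{effectively closed} if its complement is the union of a computable sequence of open rational boxes.
We then write $H_m$ for the complement of the first $m$ boxes.
A \emph{rational point} has rational coordinates, almost all of them zero, and such points are dense in $H_m$.
A \emph{rational affine map} depends on finitely many coordinates and has rational coefficients.
If $\varphi$ is a continuous piecewise affine function with rational data, then by compactness $\varphi > 0$ holds on $K$ if and only if it holds on some $H_m$.
Hence \emph{strict inequalities on $K$ are semidecidable}.

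For a finite set $V$, let $\Delta(V)$ be the simplex of probability vectors on $V$, with vertices $e_u$ and the $\ell^1$-norm $\|\cdot\|$.
A \emph{tower} is a sequence of nonempty finite sets $V_k$ and affine maps $A_k : \Delta(V_{k+1}) \to \Delta(V_k)$, that is, stochastic matrices.
We put $A_{i,r} = A_i \cdots A_{r-1}$.
The \emph{limit} of the tower is
\[ \varprojlim A = \{ (q_k)_k \;|\; q_k \in \Delta(V_k), \ q_k = A_k q_{k+1} \}. \]
Stochastic matrices do not increase distances, so for two points of the limit, $\|q_k - q'_k\|$ is nondecreasing in $k$.
A tower is \emph{computable} if its matrices are rational and form a computable sequence.
It is \emph{pointed} if $0 \in V_k$ and $A_k e_0 = e_0$ for all $k$.

We describe automata by their spacetime diagrams.
The elements of $\Z^2$ are called \emph{sites}, and directed edges lead from each site $p$ to $p + (1,0)$ and $p + (0,1)$.
Thus a site has two \emph{inputs} (left and bottom) and two \emph{outputs} (right and top).
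For $p = (i,j)$ we put
\[ x(p) = i - j, \qquad t(p) = i + j, \qquad |p| = |i| + |j| = \max(|x(p)|, |t(p)|). \]
A \emph{gate} is a map $g = (g_1, g_2) : C^2 \to C^2$, where $C$ is a finite set of colors containing a \emph{blank} color, and $g$ sends the blank pair to itself.
A \emph{diagram} of $g$ is a coloring of the edges in which the outputs of every site are the $g$-image of its inputs.
In a \emph{history}, each output is either the color prescribed by $g$ or blank.
A site is \emph{active} if it has a nonblank output.
In a history, an active site also has a nonblank input.
A site $p'$ is an \emph{ancestor} of $p$ if a directed path of nonblank edges, possibly of length zero, leads from $p'$ to $p$.
Finally, we fix the vector $v = (2,-1)$.

\section{Preliminary Results}
\label{sec:Prelim}

We start with the easy direction of the classification.

\begin{proposition}
\label{prop:Necessary}
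For a cellular automaton $\Psi$ of any dimension, both $\M_\Psi$ and $\M_{\Psi,\sigma}$ are affinely homeomorphic to nonempty effectively closed Choquet simplices.
The same holds for the shift-invariant measures of a nonempty $\Z^d$-subshift with a computably enumerable set of forbidden patterns.
\end{proposition}

\begin{proof}
These sets are nonempty Choquet simplices \cite[Section 12]{Ph01}.
Embed them in $H$ by listing the measures of all cylinders.
Additivity, invariance and the vanishing of forbidden patterns form a computably enumerable list of rational linear equations.
\end{proof}

\begin{lemma}
\label{lem:GateCA}
For a gate $g$, define the automaton $\Psi$ on $(C^2)^\Z$ by
\[ \Psi(y)_i = (g_1(y_{i+1}), g_2(y_{i+2})). \]
Then $\M_\Psi$ is affinely homeomorphic to the set of probability measures on diagrams that are invariant under translation by $v$.
Under this correspondence, $\Z^2$-invariant measures are mapped into $\M_{\Psi,\sigma}$.
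If $g$ has a nonblank diagram, then $\Psi$ is not nilpotent.
\end{lemma}

\begin{proof}
Let $y^k_i$ be the pair of inputs of the site $(i,-i) + kv$.
The vectors $(1,-1)$ and $v$ form a basis of $\Z^2$, and a coloring is a diagram exactly when $y^{k+1} = \Psi(y^k)$ for all $k \in \Z$.
So the diagrams, with translation by $v$, form the natural extension of $\Psi$, and translation by $(1,-1)$ induces the shift.
All three claims follow.
\end{proof}

The next two lemmas are standard tools for simplices.

\begin{lemma}
\label{lem:Perturb}
If two towers $(A_k)$ and $(B_k)$ on the same sets satisfy $\sum_k \varepsilon_k < \infty$, where $\varepsilon_k = \max_u \|A_k e_u - B_k e_u\|$, then $\varprojlim A \cong \varprojlim B$.
\end{lemma}

\begin{proof}
For $q \in \varprojlim A$, put $h(q)_k = \lim_r B_{k,r} q_r$.
The convergence is uniform, so $h$ is a continuous affine map into $\varprojlim B$, and $\|h(q)_k - q_k\| \leq \sum_{j \geq k} \varepsilon_j$.
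Define $h'$ symmetrically.
Then $\|h'(h(q))_k - q_k\|$ is nondecreasing and tends to $0$, so $h' \circ h$ is the identity, and similarly for $h \circ h'$.
\end{proof}

\begin{lemma}
\label{lem:Lazar}
Let $K \subset H$ be a nonempty Choquet simplex, $N \in \N$ and $\varepsilon > 0$.
There are a finite set $V$, points $y_u \in K$ for $u \in V$, and a continuous affine map $f : K \to \Delta(V)$, such that every $z \in K$ differs from $\sum_u f_u(z) y_u$ by at most $\varepsilon$ in each of the first $N$ coordinates.
\end{lemma}

\begin{proof}
We use Lazar's selection theorem \cite{La68}: a lower semicontinuous map $\Phi$ from a Choquet simplex to the nonempty closed convex subsets of a Fr\'echet space has a continuous affine selection, provided that $\lambda \Phi(z) + (1-\lambda) \Phi(z') \subset \Phi(\lambda z + (1-\lambda) z')$ for all $z$, $z'$ and $\lambda \in [0,1]$.

Choose the $y_u$ to be $\varepsilon/2$-dense in $K$ in the first $N$ coordinates.
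Let $\Phi(z)$ consist of those $q \in \Delta(V)$ for which $\sum_u q(u) y_u$ is within $\varepsilon$ of $z$ in these coordinates.
The convexity condition is clear.
The vectors $q$ that satisfy the inequalities strictly are dense in $\Phi(z)$, and each of them lies in $\Phi(z')$ for all $z'$ near $z$.
Thus $\Phi$ is lower semicontinuous.
\end{proof}

\section{Towers}
\label{sec:Towers}

\subsection{Computable Towers}

Lazar and Lindenstrauss proved that every Choquet simplex is the limit of a tower \cite{LaLi71}.
We need an effective version, which we prove by an approximate intertwining argument.
We cannot compute points of $K$, so the search may only use its outer approximations.

\begin{proposition}
\label{prop:Tower}
Every nonempty effectively closed Choquet simplex $K$ is affinely homeomorphic to the limit of a computable tower.
\end{proposition}

\begin{proof}
Together with the tower, we construct rational affine maps $\alpha_k : H \to \R^{V_k}$ whose coordinates sum to $1$.
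Let $V_0$ be a singleton and $\alpha_0 = 1$.
Given the data up to $V_k$ and $\alpha_k$, search for $V_{k+1}$, $\alpha_{k+1}$ and a rational stochastic matrix $A_k$ with the following properties.
\begin{enumerate}
\item[(a)] All coordinates of $\alpha_{k+1}$ are positive on $K$.
\item[(b)] For each $i \leq k$ there is a rational $c \in [0,1]^{V_{k+1}}$ with $|\langle c, \alpha_{k+1}(z) \rangle - z_i| < 2^{-k}$ for all $z \in K$.
\item[(c)] $\|A_k \alpha_{k+1}(z) - \alpha_k(z)\| < 2^{-k}$ for all $z \in K$.
\item[(d)] For each $u \in V_{k+1}$ there is a rational point $z \in H_k$ with $\|A_{j,k+1} e_u - \alpha_j(z)\| < 2^{2-j}$ for all $j \leq k$.
\end{enumerate}
These properties are semidecidable, so it suffices to show that a solution exists.

Apply Lemma~\ref{lem:Lazar} with $\varepsilon$ small and $N > k$ so large that $\alpha_k$ depends only on the first $N$ coordinates.
Take $V_{k+1} = V$, $\alpha_{k+1} = f$ and $A_k e_u = \alpha_k(y_u)$, ignoring rationality for the moment.
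Then (b) holds with $c_u = (y_u)_i$, and (c) holds since $A_k f(z) = \alpha_k(\sum_u f_u(z) y_u)$.
By the earlier instances of (c), we have $\|A_{j,k} \alpha_k(y_u) - \alpha_j(y_u)\| < 2^{1-j}$, so (d) holds with $z = y_u$.
Mixing $f$ slightly with the uniform vector gives (a).
All inequalities are strict, and the continuous affine functions on $K$ are uniform limits of rational ones \cite[Section 4]{Ph01}.
Hence all the data can be made rational.

By (c), the formula $\alpha(z)_j = \lim_k A_{j,k} \alpha_k(z)$ defines a continuous affine map $\alpha : K \to \varprojlim A$ with $\|\alpha(z)_j - \alpha_j(z)\| \leq 2^{1-j}$.
If $\alpha(z) = \alpha(z')$, then $\|\alpha_k(z) - \alpha_k(z')\| \to 0$, and (b) gives $z = z'$.

For surjectivity, let $q \in \varprojlim A$ and fix $j$.
By (d), for every $k \geq j$ the vector $q_j = A_{j,k+1} q_{k+1}$ is within $2^{2-j}$ of the $\alpha_j$-image of some point in the convex hull of $H_k$.
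These points accumulate only in $K$, since every closed convex neighborhood of $K$ contains $H_k$ for large $k$.
We obtain $z^j \in K$ with $\|\alpha(z^j)_j - q_j\| \leq 2^{3-j}$.
Thus $\alpha(z^j) \to q$, and $q \in \alpha(K)$ by compactness.
\end{proof}

\subsection{Pointed Towers}

We now fix a computable tower $(V_k, A_k)$.
By listing coordinates, we regard its limit $K$ as an effectively closed subset of $H$.

\begin{lemma}
\label{lem:Extreme}
The set $K$ has an extreme point that is computable with an oracle for the halting problem.
\end{lemma}

\begin{proof}
For a rational affine function $\varphi$, let $S(\varphi) = \{ z \in K \;|\; \varphi(z) > 0 \}$ and $\bar S(\varphi) = \{ z \in K \;|\; \varphi(z) \geq 0 \}$.
Starting from $\varphi_0 = 1$, we search for $\varphi_{j+1}$ such that $S(\varphi_{j+1}) \neq \emptyset$, and $\bar S(\varphi_{j+1})$ is contained both in $S(\varphi_j)$ and in an open rational box whose first $j$ sides have length at most $2^{-j}$.
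The inclusions are semidecidable.
Nonemptiness is semidecidable with the oracle, since it means that `$\varphi_{j+1} < c$ on $K$' fails for some rational $c > 0$.
A solution exists, because $S(\varphi_j)$ contains an extreme point of $K$, and by Choquet's lemma \cite[Proposition 25.13]{Ch69} the open slices containing an extreme point form a neighborhood base at it.

The sets $\bar S(\varphi_j)$ decrease to one point $p$, which is computable with the oracle.
If $p = (z + z')/2$ with $z, z' \in K$, then each $\bar S(\varphi_j)$ contains $z$ or $z'$.
One of the two therefore equals $p$, and so does the other.
\end{proof}

The next lemma removes the oracle by the method of true stages from computability theory \cite{So87}.

\begin{lemma}
\label{lem:Z}
There are $p \in K$ and a computable sequence of sets $Z_r \subset V_r$ such that
\begin{enumerate}
\item[(i)] for each $i$, the number $\delta_{i,r} = \sup \{ \|A_{i,s} e_u - p_i\| \;|\; s \geq r, u \in Z_s \}$ tends to $0$ as $r \to \infty$ (with $\sup \emptyset = 0$), and
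\item[(ii)] $\limsup_r p_r(Z_r) = 1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $p$ be given by Lemma~\ref{lem:Extreme}, and for $r \geq i$ put
\[ \varepsilon_{i,r} = \sum_{u \in V_r} p_r(u) \|A_{i,r} e_u - p_i\|. \]
By convexity of the norm, this is nonincreasing in $r$.
It also tends to $0$.
Indeed, draw $u$ from $p_r$ and complete $(A_{i,r} e_u)_{i \leq r}$ arbitrarily to a point of $\prod_i \Delta(V_i)$.
Every weak limit of the laws of these points is carried by $K$ and has barycenter $p$, so it is the point mass at the extreme point $p$.

With the oracle we can compute rational vectors $c_i$ and integers $k_i \geq i$ such that $\|c_i - p_i\| < 2^{-i-1}$ and $\varepsilon_{i,k_i} < 4^{-i}$.
By the limit lemma \cite{So87}, there are computable guesses $(c_i^r, k_i^r)$, with $k_i^r \geq i$, that for each $i$ equal $(c_i, k_i)$ for all large $r$.
Let $j(r)$ be the least $i \leq r$ whose guess changes between the times $r-1$ and $r$, or $j(r) = r$ if there is none.
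Then $j(r) \to \infty$.
Define
\[ Z_r = \{ u \in V_r \;|\; \|A_{i,r} e_u - c_i^r\| \leq 2^{-i} \mbox{ for all } i < j(r) \mbox{ with } k_i^r \leq r \}. \]

For each $i'$ and all large $r$, every $u \in Z_r$ satisfies $\|A_{i',r} e_u - p_{i'}\| \leq 2^{1-i'}$.
The same bound then holds at all levels $i \leq i'$, which proves (i).

Since $j(r) \to \infty$, there are infinitely many $r$ with $j(r') \geq j(r)$ for all $r' \geq r$.
For such $r$, the guesses with $i < j(r)$ never change again, so they are correct.
Markov's inequality gives $1 - p_r(Z_r) \leq \sum_{i : k_i \leq r} 2^{i+1} \varepsilon_{i,r}$.
The $i$'th term is at most $2^{1-i}$ and tends to $0$ with $r$, so the sum tends to $0$.
This proves (ii).
\end{proof}

\begin{proposition}
\label{prop:Pointed}
The limit of a computable tower is affinely homeomorphic to the limit of a pointed computable tower.
\end{proposition}

\begin{proof}
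Let $V^*_r$ consist of $V_r \setminus Z_r$ and a new element $0$.
Let $\pi_r : \Delta(V_r) \to \Delta(V^*_r)$ move the mass of $Z_r$ to $0$, and let $\iota_r : \Delta(V^*_r) \to \Delta(V_r)$ replace $e_0$ by $p_r$.
Define $A^*_r e_0 = e_0$, and $A^*_r e_u = \pi_r A_r e_u$ for $u \neq 0$.
This is a pointed computable tower.

Let $i \leq r \leq s$ and $y \in \Delta(V^*_s)$.
Consider a particle that starts at level $s$ with law $y$, descends using the matrices $A$, and is moved permanently to $0$ when it first meets some $Z_m$ with $r \leq m < s$.
Its law at level $r$ is $A^*_{r,s} y$.
We claim that
\begin{align}
\|A_{i,r} \iota_r A^*_{r,s} y - A_{i,s} \iota_s y\| &\leq \delta_{i,r}, \label{eq:Stop1} \\
\|\iota_r A^*_{r,s} y - A_{r,s} \iota_s y\| &\leq 2 \big( (A^*_{r,s} y)(0) - y(0) \big). \label{eq:Stop2}
\end{align}
Indeed, in each line the two vectors differ only in the contribution of the particles that are stopped on the way.
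In \eqref{eq:Stop1}, a particle stopped at $u \in Z_m$ contributes $p_i$ to the first vector and $A_{i,m} e_u$ to the second.
The right side of \eqref{eq:Stop2} is twice the probability of being stopped.

By \eqref{eq:Stop1}, the formula $\beta(y)_i = \lim_r A_{i,r} \iota_r y_r$ defines a continuous affine map $\beta : \varprojlim A^* \to K$.
Given $q \in K$, let $y \in \varprojlim A^*$ be a coordinatewise limit point of $(A^*_{r,s} \pi_s q_s)_{r \leq s}$ as $s \to \infty$.
We have $\|A_{i,s} \iota_s \pi_s q_s - q_i\| \leq \delta_{i,s}$, so \eqref{eq:Stop1} gives $\|A_{i,r} \iota_r y_r - q_i\| \leq \delta_{i,r}$.
Hence $\beta(y) = q$, and $\beta$ is surjective.

For $y \in \varprojlim A^*$ the numbers $y_r(0)$ are nonincreasing, so \eqref{eq:Stop2} implies $\|\iota_r y_r - \beta(y)_r\| \to 0$.
Moreover, $\|\pi_r \iota_r y_r - y_r\| \leq 2(1 - p_r(Z_r))$.
If $\beta(y) = \beta(y')$, it follows from (ii) that $\liminf_r \|y_r - y'_r\| = 0$, and so $y = y'$.
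\end{proof}

\section{Simulation}
\label{sec:Simu}

\subsection{The Gates}

Fix a pointed computable tower $(V_k, A_k)$, where we may assume $V_0 = \{0\}$.
We construct gates $g_n$ for all $n \geq n_0$, where $n_0$ is a large constant, such that $g_n$ simulates $g_{n+1}$.

First we slow the tower down.
Let $k(0) = 0$.
Put $k(n+1) = k(n) + 1$ if $n$ is a power of two and the algorithm for the tower writes out $A_0, \ldots, A_{k(n)}$ within $n$ steps, and put $k(n+1) = k(n)$ otherwise.
Let $W_n = V_{k(n)}$.
Let $A'_n$ be $A_{k(n)}$ in the first case and the identity in the second.
The tower $(W_n, A'_n)_{n \geq n_0}$ has the same limit as the original, it is computable in time polynomial in $n$, and $|W_n| \leq n+1$.

Next we fix the geometry.
Omitting the subscript $n$ where it is clear, let
\[ a = 3^n - 2^n, \quad b = 2^n, \quad M_n = \begin{pmatrix} a & b \\ b & a \end{pmatrix}, \quad T_n = [0,a)^2 \setminus ([a-b,a) \times [0,b)). \]
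The matrix $M_n$ multiplies the coordinate $t$ by $U_n = 3^n$ and the coordinate $x$ by $Q_n = 3^n - 2^{n+1}$.
We take $n_0$ so large that $\prod_{n \geq n_0} U_n / Q_n \leq 2$.
The only translates of $[0,a)^2$ by nonzero vectors of $M_n \Z^2$ that meet it are those by $\pm(a-b, b-a)$, and removing the corner removes this overlap.
As $|T_n| = \det M_n$, the set $T_n$ is a fundamental domain for $M_n \Z^2$.
Its elements are called \emph{positions}.
Given an offset $o \in \Z^2$, the \emph{territory} of $P \in \Z^2$ is $o + M_n P + T_n$, and its \emph{anchor} is $o + M_n P$.

The colors of level $n$ are the binary words of length $\ell_n = c_0 n$, where $c_0$ is an absolute constant, together with the blank color $\bot^{\ell_n}$.
A nonblank color encodes a position, namely that of the site the edge is supposed to enter, and $O(n)$ bits of data.
We write $\ell = \ell_{n+1}$ and $s = b + \ell + 1$.

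The gate $g_n$ contains a \emph{program}, which is a list of $s$ instructions producing values $z_0, \ldots, z_{s-1}$ of $O(n)$ bits each.
The input of the program is a pair of words in $\{0,1,\bot\}^\ell$, and for $r < \ell$ the value $z_r$ is the pair of their $r$'th letters.
Each later value is a function of at most three earlier ones, its \emph{operands}.
The output consists of the two words whose $r$'th letters are the components of $z_{b+r}$, for $r < \ell$, and the value $z_{s-1}$.

A pair of input colors is \emph{legal at} $d \in T_n$ if it is not the blank pair, its nonblank members have position $d$, and it has the form required by the rules below.
The gate sends all other pairs to the blank pair.
Nonblank outputs receive the positions $d + (1,0)$ and $d + (0,1)$, reduced modulo $M_n \Z^2$.
Inputs not mentioned in the rules must be blank, and outputs not mentioned are blank.

\begin{enumerate}
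\item \emph{The processor} is $[0,s)^2$.
All edges between two of its sites are required to be nonblank as inputs, and are made nonblank as outputs.
For $r < \ell$, the left input of $(0,r)$ and the bottom input of $(r,0)$ are the \emph{ports} number $r$.
A port may carry a bit, or be blank, which is read as $\bot$.
These two letters are passed along row $r$ and column $r$ to the site $(r,r)$.
For $\ell \leq r < s$, column $r$ instead collects the operands of instruction $r$ from the rows that it crosses below the diagonal.
For every $r < s$, the site $(r,r)$ computes $z_r$ and sends it rightwards along row $r$ and upwards along column $r$.

\item \emph{The wires} are $[s,a) \times \{b+r\}$ and $\{b+r\} \times [s,a)$ for $r < \ell$.
The edge from the processor into the horizontal wire carries the first component of $z_{b+r}$ if this is a bit, and is blank otherwise.
The vertical wire is fed with the second component in the same way.
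A wire site receives a bit and passes it on.
The last site of a wire thus feeds port number $r$ of the territory displaced by $(a,b)$ or $(b,a)$.

\item \emph{The spine} is $\{s-1\} \times [s,a)$.
The processor sends $z_{s-1}$ into it if this value lies in $W_{n+1} \setminus \{0\}$.
The spine site in row $j$ receives a label $u \in W_{n+1} \setminus \{0\}$ from below, and passes it up unless $j = a-1$.
It sends the label $\theta_n(u,j) \in W_n$ to the right unless this label is $0$.
Here $\theta_n(u, \cdot)$ gives each $u' \neq 0$ to an interval of $\lfloor (a-s) (A'_n e_u)(u') \rfloor$ rows, in a fixed order, and gives $0$ to the remaining rows.
In particular, $\theta_n(0,j) = 0$, and $\theta_n(u,j) = u$ if $A'_n$ is the identity.

\item \emph{The body} is $[s,a)^2$.
A body site receives a label in $W_n \setminus \{0\}$ from the left, and passes it to the right unless it is in column $a-1$.
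\end{enumerate}
No pair is legal at the remaining positions.
The \emph{type} of a pair of colors is its label if the pair is legal at a body position, and $0$ otherwise.
The type of a site is that of its inputs.

The program of $g_n$ is \emph{correct} if the following holds.
When both input words are colors of level $n+1$, the output consists of their $g_{n+1}$-image and their type.
Otherwise, it consists of two blank words and $0$.

\begin{lemma}
\label{lem:FixedPoint}
For a suitable $n_0$, the programs can be chosen to be correct for all $n \geq n_0$.
\end{lemma}

\begin{proof}
This is the usual fixed-point argument.
Let $e$ be the code of a Turing machine.
Define the program of level $n$ to compute the spacetime table of a fixed universal one-tape machine, which runs $e$ on $n+1$ and the two input words, for $\lfloor 2^{n/3} \rfloor$ steps on as many cells.
Each table entry depends on at most three earlier values.
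Further instructions concatenate the bits of the type and copy the results from the last row of the table to the output indices.
For large $n$, this fits into $s$ instructions, the unused ones being constant.
The size of the values does not depend on $e$, which fixes $c_0$.

The $r$'th instruction can be computed from $e$, $n$ and $r$ in time polynomial in $|e| + n$, without running the machine.
Hence there is an algorithm that, given $e$, $n$ and two words, computes in such time the resulting gate of level $n$ and the type, and returns blanks and $0$ if the words are not colors.
By Kleene's recursion theorem, there is a machine $e$ that runs this algorithm with its own code as the first argument, in time polynomial in $n$.
For all large $n$, the universal machine then halts within the allotted time.
\end{proof}

\subsection{Properties of the Simulation}

Given a pair of colors of level $n+1$, write them on the ports of $T_n$, leave the other incoming edges blank, and apply $g_n$ inside $T_n$.
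We call the result the \emph{expansion} of the pair.
The following facts are immediate from the rules and Lemma~\ref{lem:FixedPoint}.
\begin{itemize}
\item The wires spell the $g_{n+1}$-image of the pair, and all other edges leaving $T_n$ are blank.
Thus a diagram of level $n+1$ and an offset expand to a diagram of level $n$.
\item The expansion of the blank pair is blank.
For any other pair, every processor site has a nonblank input.
\item If the pair has type $u$, then the inputs of the body site $(i,j)$ depend only on $(i,j)$ and $u$, and have type $\theta_n(u,j)$.
All other sites have type $0$.
\end{itemize}
Let $B_n e_u \in \Delta(W_n)$ be the law of the type of a uniformly random site in the expansion of a pair of type $u$.
The body covers all but a fraction $O((2/3)^n)$ of $T_n$, so $\|B_n e_u - A'_n e_u\| = O((2/3)^n)$.
By Lemma~\ref{lem:Perturb},
\begin{equation}
\label{eq:SameLimit}
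\varprojlim B \cong \varprojlim A.
\end{equation}

We now go in the opposite direction.
Let $\eta$ be a history of level $n$.
The \emph{alignment} of a nonblank edge is its head minus the position in its color, modulo $M_n \Z^2$.
All nonblank edges at an active site have the same alignment, which we call the alignment of the site.
It is shared by all its ancestors.
For $o \in \Z^2$, define a coloring $\eta^o$ of level $n+1$ as follows.
The left input of $P$ is the word on the left ports of its territory, if all of these carry bits and have alignment $o$.
Otherwise it is blank.
Bottom inputs are defined likewise.

\begin{lemma}
\label{lem:Decode}
Let $\eta$ be a history of level $n$, and let $o \in \Z^2$.
\begin{enumerate}
\item[(i)] The coloring $\eta^o$ is a history.
If $P'$ is an ancestor of $P$ in $\eta^o$, then the anchor of $P'$ is an ancestor of the anchor of $P$ in $\eta$.
\item[(ii)] Let $p$ be an active site with alignment $o$.
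Among its ancestors within distance $4U_n$, there are two distinct sites with the same $t$-coordinate, and there is the anchor of an active site of $\eta^o$.
\item[(iii)] If $\eta$ is a diagram and all its nonblank edges have alignment $o$, then $\eta^o$ is a diagram and $\eta$ is its expansion.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that a nonblank edge with alignment $o$ is port number $r$ of the territory of $P$.
Following it backwards, we pass along a wire into the processor of a neighbor $P'$.
Inner edges of a processor are required to be nonblank, so the whole square $[0,b+r]^2$ of that processor consists of ancestors with legal inputs.
This square contains the computation of $z_{b+r}$.
Hence the bit on our edge is the $r$'th letter of the corresponding output of the program, run on the words at the ports of $P'$.
This letter is not $\bot$.
By correctness, those two words are colors, not both blank, and so they are the inputs of $P'$ in $\eta^o$.

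Applying this to all $r$ shows that $\eta^o$ is a history.
The case $r = 0$ shows that the anchor of $P'$ is an ancestor of the anchor of $P$.
This proves (i).

For (ii), let $p$ lie in the territory of $P$.
Following required inputs backwards, we reach the anchor of $P$, which is active.
One of the ports number $0$ is therefore nonblank, and we obtain $P'$ as above.
The sites $(1,0)$ and $(0,1)$ of its processor are ancestors of $p$.
Moreover, $P'$ has a nonblank input in $\eta^o$.
It comes from an active site $P''$, whose anchor is an ancestor of $p$ by (i).
The distance from $p$ to the anchor of $P$ is less than $2U_n$, and each of the two further steps adds $U_n$.

For (iii), note that by the rules, the only nonblank edges that enter a territory are ports carrying bits.
If one of them is nonblank, then the anchor of the sender $P'$ is active.
Since $\eta$ is a diagram and nothing else enters the territory of $P'$, its whole processor and its wires then operate as prescribed.
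So they deliver a complete color.
Thus the left ports and the bottom ports of every territory spell colors, and the territory is the expansion of this pair.
\end{proof}

The next lemma shows that every active site has a wide past.
The important point is that the square of the width is much larger than the depth.

\begin{lemma}
\label{lem:Wide}
Let $p$ be an active site in a history of level $n$, and let $m \geq n$.
Then $p$ has two ancestors with the same $t$-coordinate, within distance $8 \prod_{j=n}^{m} U_j$ of $p$, whose $x$-coordinates differ by at least $2 \prod_{j=n}^{m-1} Q_j$.
\end{lemma}

\begin{proof}
We use induction on $m - n$, with the sharper distance bound $4 \sum_{i=n}^m \prod_{j=n}^i U_j$.
For $m = n$, use Lemma~\ref{lem:Decode}(ii).
Otherwise, the same lemma gives an active site $P''$ of $\eta^o$ whose anchor is an ancestor of $p$ within distance $4U_n$.
Apply the induction hypothesis to $P''$, and take the anchors of the two resulting sites.
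These are ancestors of $p$ by Lemma~\ref{lem:Decode}(i).
Passing to anchors multiplies differences of $x$ by $Q_n$ and differences of $t$ by $U_n$, and the distance to an ancestor is the difference of $t$.
\end{proof}

\section{Invariant Measures}
\label{sec:Measures}

\subsection{Alignment}

A vector $w = (w_1, w_2)$ is \emph{spacelike} if $w_1 > 0 > w_2$, or equivalently if $x(w) > |t(w)|$.
In particular, $v$ is spacelike.

\begin{proposition}
\label{prop:Aligned}
Let $\nu$ be a probability measure on diagrams of level $n$ that is invariant under a spacelike vector $w$.
Then almost surely all nonblank edges have the same alignment.
\end{proposition}

\begin{proof}
Suppose not.
Then there are sites $p$, $q$ and distinct alignments $o$, $o'$ such that, with positive probability, $p$ is active with alignment $o$ and $q$ is active with alignment $o'$.
Replace $w$ by a multiple that lies in $M_n \Z^2$ and is so large that $q - p + kw$ and $p - q + kw$ are spacelike for all $k \geq 1$.
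By the ergodic theorem, in some diagram the above event recurs along $w$ with positive density.
Using the recurrences alternately, we obtain active sites $p_1, q_1, p_2, q_2, \ldots$ with spacelike consecutive differences and $|p_i| = O(i)$, where the $p_i$ have alignment $o$ and the $q_i$ have alignment $o'$.

Let $R_i$ be a two-way infinite directed path through $q_i$ that consists of nonblank edges up to $q_i$, and continues arbitrarily after it.
It contains one site for each value of $t$, and we denote the $x$-coordinate of that site by $r_i(t)$.
Thus $|r_i(t+1) - r_i(t)| = 1$.

No ancestor of any $p_j$ lies on $R_i$.
For the part up to $q_i$ this is because the alignments differ, and for the later part it is because $q_i$ and $p_j$ are incomparable in the coordinatewise order.
Along a directed path, the even number $x - r_i(t)$ changes by at most $2$ in each step, so it cannot change sign without vanishing.
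At $p_j$ this number is negative if $j \leq i$, and positive if $j > i$.
Hence it has the same sign at all ancestors of $p_j$.

Take a large $m$, and put $F = \prod_{j=n}^{m-1} U_j$ and $E = 8 \cdot 3^m F$.
By Lemma~\ref{lem:Wide}, each $p_j$ has two ancestors within distance $E$ that have the same $t$-coordinate and whose $x$-coordinates differ by at least $F$.
Let $(x_j, t_j)$ be their midpoint, and consider the diamond of sites with $|x - x_j| + |t - t_j| \leq F/2$.
The functions $r_i$ are $1$-Lipschitz, so the whole diamond lies on the same side of each $R_i$ as $p_j$ does.
The diamonds are therefore pairwise disjoint.
Each contains at least $F^2/8$ sites, and the first $E$ of them lie within distance $O(E)$ of the origin.
Thus $E F^2 = O(E^2)$, that is, $F = O(3^m)$.
This is false for large $m$.
\end{proof}

A diagram of level $n_0$ is \emph{regular} if it is the expansion of a diagram of level $n_0 + 1$, which is the expansion of a diagram of level $n_0 + 2$, and so on forever.

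\begin{corollary}
\label{cor:Regular}
Every $v$-invariant probability measure on diagrams of level $n_0$ is carried by the regular diagrams.
\end{corollary}

\begin{proof}
Let $\nu$ be a $w$-invariant measure on diagrams of level $n$, with $w$ spacelike.
By Proposition~\ref{prop:Aligned} and Lemma~\ref{lem:Decode}(iii), almost every diagram is an expansion.
Condition $\nu$ on the diagram being nonblank with alignment $o$, and take the image under $\eta \mapsto \eta^o$.
The resulting measure on diagrams of level $n+1$ is invariant under $Q_n U_n M_n^{-1} w$.
This vector is spacelike, since $Q_n < U_n$.
The claim follows by induction.
\end{proof}

\subsection{The Main Result}

Put $M^{(n)} = M_{n_0} \cdots M_{n-1}$ and $L_n = U_{n_0} \cdots U_{n-1}$, and let
\[ S_n = \Big\{ \sum_{j=n_0}^{n-1} M^{(j)} d_j \;\Big|\; d_j \in T_j \Big\}. \]
This is a fundamental domain for $M^{(n)} \Z^2$, and its elements have norm at most $4L_n$.
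Repeated expansion turns a site of level $n$ into a colored translate of $S_n$, which we call an \emph{$n$-block}.
The $d_j$ are the \emph{digits} of a site in the block.

\begin{lemma}
\label{lem:Blocks}
\begin{enumerate}
\item[(i)] The vector $v$ generates the group $\Z^2 / M^{(n)} \Z^2$.
\item[(ii)] If the digit $d_{n-1}$ of $p \in S_n$ is at distance more than $18$ from the complement of $T_{n-1}$, then $S_n$ contains the ball of radius $L_{n-1}$ around $p$.
This holds for all but a fraction $O(3^{-n})$ of the sites of $S_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
The matrix $M^{(n)}$ multiplies $t$ by $L_n$, which is a power of $3$.
It multiplies $x$ by $Q^* = Q_{n_0} \cdots Q_{n-1}$, which is coprime to $3$.
We have $x(kv) = 3k$ and $t(kv) = k$, so $kv \in M^{(n)} \Z^2$ forces both $Q^*$ and $L_n$ to divide $k$.
Thus the order of $v$ is the order $Q^* L_n$ of the group.

For (ii), tile $\Z^2$ by the translates $M^{(n-1)} P + S_{n-1}$.
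If two sites are at distance at most $L_{n-1}$, then their tiles satisfy $|M^{(n-1)}(P - P')| \leq 9 L_{n-1}$.
Since $\prod_j U_j / Q_j \leq 2$, this gives $|P - P'| \leq 18$.
\end{proof}

In a nonblank regular diagram, the diagrams of all levels are nonblank, so their positions determine the decomposition into $n$-blocks for every $n$.
Let $D_n \in S_n$ be the place of the origin in its $n$-block, with digits $d_{n_0}, \ldots, d_{n-1}$.
Let $\tau_n \in W_n$ be the type of the site of level $n$ that expands to this block.
For the blank diagram, we put $\tau_n = 0$.
By the properties of expansion, $\tau_n$ is a function of $d_n$ and $\tau_{n+1}$.

The next lemma explains why invariance in the single direction $v$ is enough.

\begin{lemma}
\label{lem:Independent}
Let $\nu$ be a $v$-invariant probability measure on diagrams of level $n_0$ that gives no mass to the blank diagram.
For every $m$, the variable $D_m$ is uniform on $S_m$ and independent of $\tau_m$.
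\end{lemma}

\begin{proof}
Moving the origin by $v$ adds $v$ to $D_m$ modulo $M^{(m)} \Z^2$.
By Lemma~\ref{lem:Blocks}(i), every $D_m$ is uniform, so the digits are independent and uniform.

Let $h \geq m$ be a large power of two, and put $N = |S_{h+1}| \leq 3^{h(h+1)}$.
Since $L_{2h-1} = 3^{2h^2 - O(h)}$, we have $|kv| \leq L_{2h-1}$ for all $0 \leq k < N$.
By Lemma~\ref{lem:Blocks}(ii), except with probability $o(1)$, these sites $kv$ all lie in the $2h$-block of the origin.
Seen from $kv$, the pair $(D_{h+1}, \tau_{2h})$ then becomes $(D_{h+1} + kv, \tau_{2h})$, while its law is unchanged.
Averaging over $k$, we find that this law is within $o(1)$, in total variation, of a product law whose first factor is uniform.

The matrices $A'_j$ with $h < j < 2h$ are identities.
So $\tau_{h+1} = \tau_{2h}$ unless one of the corresponding digits lies outside the body, and this has probability $O((2/3)^h)$.
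Hence the law of $(D_{h+1}, \tau_{h+1})$ is also within $o(1)$ of such a product.
Under a product law of this kind, $D_m$ is independent of $(d_m, \ldots, d_h, \tau_{h+1})$, and $\tau_m$ is a function of the latter.
Now let $h \to \infty$.
\end{proof}

We can now prove the classification.

\begin{theorem}
\label{thm:Main}
The following conditions are equivalent for a compact convex set $K$.
\begin{enumerate}
\item $K$ is affinely homeomorphic to a nonempty effectively closed Choquet simplex.
\item $K \cong \M_\Psi$ for a cellular automaton $\Psi$ of some dimension.
\item $K \cong \M_{\Psi,\sigma}$ for a cellular automaton $\Psi$ of some dimension.
\item $K \cong \M_\Psi = \M_{\Psi,\sigma}$ for a one-dimensional cellular automaton $\Psi$ that has a quiescent state and is not nilpotent.
\end{enumerate}
\end{theorem}

\begin{proof}
Condition 4 implies conditions 2 and 3, and each of these implies condition 1 by Proposition~\ref{prop:Necessary}.
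Assume condition 1.
By Propositions~\ref{prop:Tower} and~\ref{prop:Pointed}, $K$ is affinely homeomorphic to the limit of a pointed computable tower.
Construct the gates from this tower, and let $\Psi$ be the automaton of $g_{n_0}$.
The blank pair is a quiescent state.
Let $\M$ be the set of $v$-invariant probability measures on diagrams of level $n_0$.
By Lemma~\ref{lem:GateCA} and \eqref{eq:SameLimit}, it suffices to show that $\M \cong \varprojlim B$, that every $\nu \in \M$ is $\Z^2$-invariant, and that a nonblank diagram exists.

For $\nu \in \M$, let $q(\nu)_n$ be the law of $\tau_n$, which is defined almost everywhere by Corollary~\ref{cor:Regular}.
The map $q$ is affine.
By Lemma~\ref{lem:Independent}, the digit $d_n$ is uniform and independent of $\tau_{n+1}$ when the blank diagram has no mass, and then $q(\nu)_n = B_n q(\nu)_{n+1}$.
This equation also holds for the point mass at the blank diagram, since $B_n e_0 = e_0$.
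Thus $q$ maps $\M$ into $\varprojlim B$.

\emph{Continuity.}
For $u \in W_n \setminus \{0\}$, let $E_{n,u}$ be the clopen set of colorings in which the origin lies in a translate of $S_n$ that is colored as the $n$-block of some pair of type $u$.
Suppose that a coloring is, within distance $8L_n$ of the origin, the repeated expansion of a pattern of level $n$.
We claim that it lies in $E_{n,u}$ exactly when the $n$-block of the origin in this expansion has type $u$.
One direction is clear.
For the other, the translate contains a nonblank edge, whose position forces the territories of the translate to be territories of the surrounding expansion.
Their ports then spell the same colors of the next level, and we repeat the argument up to level $n$.
In particular, $q(\nu)_n(u) = \nu(E_{n,u})$, so $q$ is continuous.

\emph{Injectivity.}
Let $E$ be a cylinder set, and let $n$ be large.
Call $D \in S_{n+1}$ \emph{good} if its digit $d_n$ lies in the body and its digit $d_{n-1}$ satisfies the hypothesis of Lemma~\ref{lem:Blocks}(ii).
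All but a fraction $O((2/3)^n)$ of $S_{n+1}$ is good.
If $D_{n+1}$ is good, then $E$ depends only on the $n$-block of the origin, and this block is determined by $d_n$ and $\tau_{n+1}$.
So the indicator of $E$ then equals $f_n(D_{n+1}, \tau_{n+1})$, for a function $f_n$ that does not depend on $\nu$.
Put $f_n(D,u) = 0$ if $D$ is not good.
By Lemma~\ref{lem:Independent},
\[ \nu(E) = \lim_{n \to \infty} \sum_{u \in W_{n+1}} q(\nu)_{n+1}(u) \, \frac{1}{|S_{n+1}|} \sum_{D \in S_{n+1}} f_n(D,u) \]
if the blank diagram has no mass.
The formula also holds for the point mass at the blank diagram, because the body is blank when $u = 0$.
It therefore holds for all $\nu \in \M$, and $q(\nu)$ determines $\nu$.

\emph{Surjectivity.}
Let $y \in \varprojlim B$.
For large $N$, draw $u$ from $y_N$, choose a pair of colors of level $N$ and type $u$, and expand it into an $N$-block.
Translate the block so that a uniformly random site of it is at the origin, and leave all other edges blank.
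Let $\nu$ be a weak limit point of the laws of these colorings.
By Lemma~\ref{lem:Blocks}(ii), $\nu$ is carried by diagrams and is $\Z^2$-invariant.
In the $N$'th coloring, the type of the $n$-block of the origin has law $B_{n,N} y_N = y_n$.
By the claim in the continuity step, $\nu(E_{n,u}) = y_n(u)$ for all $n$ and all $u \neq 0$.
Thus $q(\nu) = y$.

We have shown that $q$ is an affine homeomorphism.
Every point of $\varprojlim B$ is the image of a $\Z^2$-invariant measure, so by injectivity every element of $\M$ is $\Z^2$-invariant.

Finally, expand any nonblank pair of level $n$ into an $n$-block.
The processor site $(b_{n-1}, b_{n-1})$ of level $n-1$ has a nonblank input, and hence so do its anchor, the anchor of that site, and so on down to level $n_0$.
By Lemma~\ref{lem:Blocks}(ii), the block contains the ball of radius $L_{n-1}$ around the last of these sites.
By compactness, there is a nonblank diagram.
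\end{proof}

\section{Further Results}
\label{sec:Further}

\subsection{Examples}

When $K$ is a point, Theorem~\ref{thm:Main} is the main result of \cite{To15}.
This case needs only the trivial tower, and does not use Section~\ref{sec:Towers}.
The general case gives the following.

\begin{corollary}
\label{cor:Bauer}
Let $Y \subset H$ be nonempty and effectively closed.
There is a one-dimensional cellular automaton whose ergodic measures form a closed set homeomorphic to $Y$.
\end{corollary}

\begin{proof}
The probability measures on $Y$ form a Choquet simplex whose set of extreme points is homeomorphic to $Y$.
Embed it in $H$ by listing the integrals of all monomials.
By the Riesz representation theorem, a sequence belongs to the image if and only if the associated linear functional on polynomials sends $1$ to $1$ and is nonnegative on every rational polynomial that is strictly positive on $Y$.
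These polynomials can be enumerated, so the image is effectively closed.
\end{proof}

This applies to the circle, to every finite simplicial complex and to the Hilbert cube.
It also applies to sets $Y$ without computable points.
Every cellular automaton has a computable ergodic measure, carried by a cycle of uniform configurations.
So the homeomorphism in Theorem~\ref{thm:Main} cannot be computable in general.

\begin{corollary}
Up to affine homeomorphism, the simplices of shift-invariant measures of nonempty $\Z^2$-subshifts of finite type are exactly the nonempty effectively closed Choquet simplices.
The simplex of any nonempty effective $\Z^d$-subshift, and that of any $d$-dimensional cellular automaton, is also the simplex of a one-dimensional cellular automaton.
\end{corollary}

\begin{proof}
The diagrams of $g_{n_0}$ form a subshift of finite type, whose invariant measures were determined in the proof of Theorem~\ref{thm:Main}.
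The rest follows from that theorem and Proposition~\ref{prop:Necessary}.
\end{proof}

\subsection{Computability}

Although the homeomorphism need not be computable, the automaton can be computed from a description of the simplex or of a tower.
Indeed, the search in Proposition~\ref{prop:Tower} and the guesses in Lemma~\ref{lem:Z} are uniform, and $n_0$ can be computed from the explicit polynomial time bound in Lemma~\ref{lem:FixedPoint}.

\begin{proposition}
Let $\mathcal{P}$ be a property of compact convex sets that is invariant under affine homeomorphism, and that holds for the simplex of some cellular automaton but not for all.
It is undecidable whether $\M_\Psi$ has $\mathcal{P}$, for a given one-dimensional automaton $\Psi$.
Moreover, it is $\Pi^1_1$-hard to decide whether $\Psi$ has only countably many ergodic measures.
\end{proposition}

\begin{proof}
Take two computable towers, exactly one of whose limits has $\mathcal{P}$.
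Given a Turing machine, follow the first tower for as long as the machine runs.
If it halts, insert a constant map and continue with the second tower.
The limit of a tower depends only on its tail, so this reduces the halting problem to $\mathcal{P}$ or to its negation.

Countability of effectively closed subsets of $\{0,1\}^\N$ is $\Pi^1_1$-complete \cite{CeRe98}.
For the second claim, add an isolated point to such a set and apply Corollary~\ref{cor:Bauer}.
\end{proof}

\section{Conclusions and Future Directions}
\label{sec:Conclu}

We have shown that effective closedness is the only restriction on the simplex of invariant measures of a cellular automaton.
The answer is the same with or without shift-invariance, and one dimension is enough to realize every case.

The theorem describes the convex structure only.
All the nontrivial ergodic measures of our automata have an odometer factor.
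It would be interesting to classify the pairs consisting of the simplex and the entropy function on it.

The question about reversible automata at the end of \cite{To15} is not answered here.
Our construction erases incorrect structure, whereas a reversible automaton preserves the uniform measure and has an invariant measure on the orbit of every spatially periodic point; see \cite{KaTa15}.
We do not know whether a reversible automaton can have no other ergodic jointly invariant measures.
For multiplication by $2$ in base $6$, this is essentially Furstenberg's $\times 2 \times 3$ problem, which is settled for measures of positive entropy \cite{Ru90}.

\begin{thebibliography}{99}

\bibitem{AuSa13} N. Aubrun, M. Sablik, Simulation of effective subshifts by two-dimensional subshifts of finite type, Acta Appl. Math. 126 (2013).

\bibitem{CeRe98} D. Cenzer, J. B. Remmel, Index sets for $\Pi^0_1$ classes, Ann. Pure Appl. Logic 93 (1998).

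\bibitem{Ch69} G. Choquet, Lectures on Analysis, Vol. II, Benjamin, 1969.

\bibitem{Do91} T. Downarowicz, The Choquet simplex of invariant measures for minimal flows, Israel J. Math. 74 (1991).

\bibitem{DuRoSh12} B. Durand, A. Romashchenko, A. Shen, Fixed-point tile sets and their applications, J. Comput. System Sci. 78 (2012).

\bibitem{Ga01} P. G\'acs, Reliable cellular automata with self-organization, J. Stat. Phys. 103 (2001).

\bibitem{GuRi08} P. Guillon, G. Richard, Nilpotency and limit sets of cellular automata, Proc. MFCS 2008.

\bibitem{GuZi12} P. Guillon, C. Zinoviadis, Densities and entropies in cellular automata, Proc. CiE 2012.

\bibitem{HeSa18} B. Hellouin de Menibus, M. Sablik, Characterization of sets of limit measures of a cellular automaton iterated on a random configuration, Ergodic Theory Dynam. Systems 38 (2018).

\bibitem{Ho09} M. Hochman, On the dynamics and recursive properties of multidimensional symbolic systems, Invent. Math. 176 (2009).

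\bibitem{HoMe10} M. Hochman, T. Meyerovitch, A characterization of the entropies of multidimensional shifts of finite type, Ann. of Math. 171 (2010).

\bibitem{KaTa15} J. Kari, S. Taati, Statistical mechanics of surjective cellular automata, J. Stat. Phys. 160 (2015).

\bibitem{La68} A. J. Lazar, Spaces of affine continuous functions on simplexes, Trans. Amer. Math. Soc. 134 (1968).

\bibitem{LaLi71} A. J. Lazar, J. Lindenstrauss, Banach spaces whose duals are $L_1$ spaces and their representing matrices, Acta Math. 126 (1971).

\bibitem{Ph01} R. R. Phelps, Lectures on Choquet's Theorem, 2nd ed., Springer, 2001.

\bibitem{Ri17} G. Richard, On the synchronisation problem over cellular automata, Proc. STACS 2017.

\bibitem{Ru90} D. J. Rudolph, $\times 2$ and $\times 3$ invariant measures and entropy, Ergodic Theory Dynam. Systems 10 (1990).

\bibitem{So87} R. I. Soare, Recursively Enumerable Sets and Degrees, Springer, 1987.

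\bibitem{Th22} G. Theyssier, Cold dynamics in cellular automata: a tutorial, arXiv:2206.08139.

\bibitem{To15} I. T\"orm\"a, A uniquely ergodic cellular automaton, J. Comput. System Sci. 81 (2015), arXiv:1310.0670.

\bibitem{To21} I. T\"orm\"a, Fixed point constructions in tilings and cellular automata, arXiv:2105.00443.

\end{thebibliography}

\end{document}
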